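\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The inverse-square law from the quantum potential of free bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a Universe containing only a cosmological constant and $N$ non-interacting bosons, Bose symmetry can turn the quantum potential into Newtonian gravity. For an explicit condensate, which solves the many-body Schr\"odinger equation exactly, the quantum force on each particle is the inverse-square attraction of the actual density inhomogeneities, softened at short distances. The error is quadratic in the inhomogeneity, plus a term of order $1/N$, and the law holds along Born-typical trajectories for all future time. We compute the induced Newton coupling, recover the value $\Lambda/8\pi\rho$ of Das and Sur as a special case, and prove that the coupling cannot be constant in time for any free condensate with bounded depletion.
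\end{abstract}

\maketitle

The difficulty of quantizing the metric has long suggested that gravity is not a fundamental interaction \cite{jacobson}. Das and Sur \cite{ds1} proposed that it is an effect of Bohm's quantum potential. In a stationary state that potential cancels the classical one, so the repulsion due to a cosmological constant $\Lambda$ is met by an attraction, from which they read off $G=\Lambda/8\pi\rho_c$. This force is the one inside a homogeneous ball. It is linear in distance and does not respond to where the matter is. Their later papers \cite{ds2,ds3} obtain $1/r$ and other potentials by prescribing the potential and solving for an amplitude, leaving the dynamics open; see \cite{matone,perelman} for earlier proposals of this kind. Condensate analogues of gravity do yield field equations, but for phonons of interacting bosons \cite{gls,blm}.

The closest work to ours is Brenier's derivation of Monge--Amp\`ere gravitation, whose linearization is Newtonian, from indistinguishable Brownian particles released from a lattice \cite{brenier}. Ambrosio, Baradat and Brenier made it rigorous using a pilot wave that solves the heat equation \cite{abb}. They also suggested using the Schr\"odinger equation with symmetrized packets, but left that case untreated, noting that the wavefunction may vanish (Remark 1 of \cite{abb}).

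In this paper we take up that suggestion for strongly overlapping packets, which form a Bose--Einstein condensate as in \cite{ds1}. No long-range kernel is put into either the Hamiltonian or the packets. We prove that the quantum force nevertheless obeys Poisson's equation, with the actual positions of the particles as its source (Theorem \ref{t1}). We then show that typical trajectories obey the resulting law forever (Theorem \ref{t2}), and that the time dependence we find for $G$ cannot be removed (Theorem \ref{t3}).

Let us begin with the quantum potential for many particles. We take $N$ bosons of mass $m$ with Hamiltonian $\sum_j(p_j^2/2m-m\Lambda|x_j|^2/6)$, where $\Lambda>0$. The trajectories $\dot x_j=(\hbar/m)\,{\rm Im}\,\nabla_j\log\Psi$ satisfy \cite{bohm}
\be\label{bohm}
m\ddot x_j=\frac{m\Lambda}{3}\,x_j-\nabla_jV_Q\,,\qquad
V_Q=-\frac{\hbar^2}{2m}\sum_i\frac{\nabla_i^2|\Psi|}{|\Psi|}\,.
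\ee
Put $H=\sqrt{\Lambda/3}$ and introduce
\be
a=e^{Ht},\qquad y_j=\frac{x_j}{a},\qquad \tau=\frac{1-a^{-2}}{2H},\qquad
\Psi=a^{-3N/2}\,e^{imH\sum_j|x_j|^2/2\hbar}\,\psi(y_1,\dots,y_N,\tau)\,.
\ee
Substitution shows that $\psi$ solves the free Schr\"odinger equation in the variables $(y,\tau)$. A prime on a function of time will denote $d/d\tau$, so that $y_j'=(\hbar/m)\,{\rm Im}\,\nabla_{y_j}\log\psi$. We take $y$ on a torus of side $L$, so wave vectors lie in $(2\pi/L)\mathbb Z^3$, and we give the torus unit measure in all integrals over it. The mean density is $\bar\rho=\rho_0/a^3$, with $\rho_0=Nm/L^3$.

Next we choose the state. Let $g(k)$ be any smooth radial function on $\mathbb R^3$ that vanishes for $|k|\ge k_c$ and satisfies
\be\label{profile}
0\le g(k)<1\quad(k\ne0),\qquad g(k)=1-s^2k^2+O(k^4),\qquad s>0\,.
\ee
An example is the Gaussian $e^{-s^2k^2}$ with a smooth cutoff at an arbitrarily large wave number. Let $q_1,\dots,q_N$ be the sites of a cubic lattice on the torus, with $N$ a perfect cube. We put one packet on each site and symmetrize, which gives a permanent:
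\be\label{state}
\psi={\rm per}\big[\varphi(y_i-q_j,\tau)\big]_{i,j=1}^N\,,\qquad
\varphi(y,\tau)=\sum_k g_k\,e^{ik\cdot y},\qquad
g_k=g(k)\,e^{-i\eps_k\tau},\qquad \eps_k=\frac{\hbar k^2}{2m}\,.
\ee
This is an exact, normalizable solution. Without the symmetrization, the quantum force on one particle would not depend on the others at all.

We write $\cK$ for the finite set of wave vectors with $0<|k|\le k_c$, assumed nonempty, $d$ for its size, and $g_*=\max_\cK g<1$. We take $N$ so large that
\be\label{lattice}
\sum_je^{ik\cdot q_j}=0\qquad\text{for }0<|k|\le2k_c\,.
\ee
The inhomogeneity of a configuration is measured by
\be
\delta_k=\frac1N\sum_ie^{-ik\cdot y_i}\quad(k\neq0),\qquad
\|\delta\|_p^2=\sum_{k\ne0}\Big(\frac{L|k|}{2\pi}\Big)^{-2p}|\delta_k|^2,\qquad
\|\delta\|\equiv\|\delta\|_3\ge\|\delta\|_5\,.
\ee
These norms are weak. Moving a fraction $\epsilon$ of the particles to a single point changes $\|\delta\|$ by only $O(\epsilon)$. Until further notice, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $g$ and $L$, and not on $N$ or $\tau$.

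The main step is to evaluate the permanent. Let $X$ be the Hilbert space of complex sequences with norm $\|\cdot\|_5$. We claim that there is an $r_0>0$ such that, for large $N$ and all configurations with $\|\delta\|_5<r_0$,
\be\label{key}
\psi=C_N(\tau)\,e^{NF(\delta)}\,(1+e_N),\qquad
F=\frac12\sum_{k\in\cK}w_k\,\delta_k\delta_{-k}+R_3(\delta)+\frac{E(\delta)}N,\qquad
w_k=-\frac{g_k^2}{1-g_k^2}\,.
\ee
Here $C_N\ne0$. The functions $R_3$ and $E$ are holomorphic on the ball of radius $2r_0$ in $X$, with $|R_3|\le C\|\delta\|_5^3$, $|E|\le C$ and $E(0)=0$. The function $e_N(y_1,\dots,y_N)$ and its partial derivatives up to third order are bounded by $Ce^{-cN}$. In particular, $\psi$ has no zeros in this region.\footnote{Related asymptotics for permanents with positive entries are given in \cite{mccullagh,hlp}, and a coherent-state saddle point for large-$N$ boson amplitudes appears in \cite{qsb}. We need a complex kernel and control of derivatives, and so give a full proof.}

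To prove this, let $\zeta_k$, $k\in\cK\cup\{0\}$, be independent standard complex Gaussian variables. By Wick's theorem, $\psi$ is the expectation of $\prod_i(\sum_k\zeta_ke^{ik\cdot y_i})\prod_j(\sum_kg_k\bar\zeta_ke^{-ik\cdot q_j})$. Setting $\zeta_k=\zeta_0\xi_k$ and integrating over $\zeta_0$ gives
\be\label{integral}
\psi=\frac{(N+d)!}{\pi^d}\int_{\mathbb C^d}
\frac{\prod_iu(y_i;\xi)\,\prod_jv(q_j;\bar\xi)}{(1+|\xi|^2)^{N+d+1}}\;d^{2d}\xi\,,
\ee
where $u(y;\xi)=1+\sum_\cK\xi_ke^{ik\cdot y}$ and $v(q;\eta)=1+\sum_\cK g_k\eta_ke^{-ik\cdot q}$. We split the integral at $|\xi|=r$. The small number $r$ is fixed first, and $r_0$ is then taken small in terms of it.

Consider first $|\xi|\ge r$. By Eq.~(\ref{lattice}), the average of $|v(q_j;\bar\xi)|^2$ over $j$ is at most $1+g_*^2|\xi|^2$. The average of $|u(y_i;\xi)|^2$ over $i$ is at most $(1+C\|\delta\|_5)(1+|\xi|^2)$. If each $y_i$ is given an imaginary part of size at most $h\le1$, the last bound holds with $\|\delta\|_5+h$ in place of $\|\delta\|_5$. The inequality of arithmetic and geometric means therefore gives
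\be
\frac{|\prod_iu\prod_jv|}{(1+|\xi|^2)^N}\le
\left[(1+C\|\delta\|_5+Ch)\,\frac{1+g_*^2r^2}{1+r^2}\right]^{N/2}.
\ee
For small $h$ and $r_0$ this is at most $e^{-c_1N}$, with $c_1>0$ depending on $r$ but not on $r_0$. The remaining factor $(1+|\xi|^2)^{-d-1}$ is integrable. By Cauchy's estimates in the $y_i$, the outer integral and its derivatives up to third order are thus $O(e^{-c_1N})$.

For $|\xi|\le r$ the integrand is $e^{Nf}(1+\xi\cdot\eta)^{-d-1}$ at $\eta=\bar\xi$, where $\xi\cdot\eta=\sum_k\xi_k\eta_k$ and
\be
f=\int\log u\,dy+\sum_{k\ne0}\delta_{-k}\,(\log u)_k+\frac1N\sum_j\log v(q_j;\eta)-\log(1+\xi\cdot\eta)\,.
\ee
Here $(\log u)_k$ are the Fourier coefficients in $y$. Let $z=({\rm Re}\,\xi,{\rm Im}\,\xi)\in\mathbb R^{2d}$. Allowing $z$ to be complex makes $\xi$ and $\eta$ independent. Since $\log u$ is smooth in $y$, the function $f$ is holomorphic and uniformly bounded for complex $|z|<3r$ and $\delta$ in the unit ball of $X$. Using Eq.~(\ref{lattice}) again,
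\be
f=\sum_\cK\xi_k\delta_{-k}+f_2(z)+O\big(|z|^3+\|\delta\|_5|z|^2\big),\qquad
f_2=-\sum_\cK\Big(\tfrac12\xi_k\xi_{-k}+\tfrac12g_k^2\,\eta_k\eta_{-k}+\xi_k\eta_k\Big).
\ee
For real $z$ we have ${\rm Re}\,f_2\le-\frac12(1-g_*^2)|z|^2$, so $f_2$ is uniformly nondegenerate. The implicit function theorem gives a critical point $z_*=O(\|\delta\|_5)$, holomorphic in $\delta$. To first order it solves
\be
\xi_k+\eta_{-k}=\delta_k\,,\qquad \xi_k+g_k^2\,\eta_{-k}=0\,,
\ee
whence $\xi_k=w_k\delta_k$. The critical value is therefore $f_*=\frac12\sum w_k\delta_k\delta_{-k}+R_3$, with $R_3=O(\|\delta\|_5^3)$.

Now translate the real ball $|z|\le r$ by $z_*$. By Stokes' theorem, the integral changes by a term supported on $\{z+\lambda z_*:\ z\text{ real},\ |z|=r,\ 0\le\lambda\le1\}$. There ${\rm Re}(f-f_*)\le-cr^2+C\|\delta\|_5$, so this term is exponentially small relative to $e^{Nf_*}$. On the translated ball,
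\be
f(z_*+z)-f_*=f_2(z)+O\big(\|\delta\|_5|z|^2+|z|^3\big)
\ee
has real part at most $-c|z|^2$. After the rescaling $z\to z/\sqrt N$, the inner integral becomes
\be
N^{-d}e^{Nf_*}A_N(\delta),\qquad A_N(\delta)=\int_{\mathbb R^{2d}}e^{f_2(z)}\,dz+O\big(\|\delta\|_5+N^{-1/2}\big).
\ee
The Gaussian integral is bounded away from zero, uniformly in $\tau$. The function $A_N$ is holomorphic, because the inner integral and $f_*$ are. Hence $E=\log[A_N(\delta)/A_N(0)]$ is bounded and holomorphic. Finally, $e_N$ is the ratio of the outer integral to the inner one. Since $|e^{-Nf_*}|\le e^{CNr_0^2}$, we obtain the bound on $e_N$ by requiring $Cr_0^2<c_1/2$. The same bound holds for its derivatives, since by the chain rule below the partial derivatives of $NF$ of orders one to three are bounded. This proves Eq.~(\ref{key}).

We can now compute the force. Put
\be
\theta=\|\delta\|^2+\frac1N,\qquad \alpha_k={\rm Re}\,w_k,\qquad
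\alpha(y)=\sum_\cK\alpha_ke^{ik\cdot y},\qquad \chi(y)=\sum_\cK\alpha_k\delta_ke^{ik\cdot y},
\ee
and let gradients refer to $y$ for the moment. Write $\delta=N^{-1}\sum_iP_i$, where $P_i\in X$ has components $e^{-ik\cdot y_i}$. The map $y_i\mapsto P_i$ is three times continuously differentiable into $X$, because $\sum_k|k|^{6-10}$ converges. By Cauchy's estimates, the first three derivatives of $R_3+E/N$ on $X$ are $O(\theta)$, $O(\|\delta\|+1/N)$ and $O(1)$, respectively.

Let $U=\log|\psi|$ and $\cA={\rm Re}\,F$. The factor $1+e_N$ contributes only $O(Ne^{-cN})$ to what follows, and we drop it. The chain rule gives
\begin{align}
\nabla_iU&=D\cA[\nabla P_i]=\nabla\chi(y_i)+O(\theta)\,,\label{d1}\\
\nabla_j\nabla_iU&=\mathbf 1_{i=j}\big[\nabla\nabla\chi(y_i)+O(\theta)\big]
-\frac1N\big[\nabla\nabla\alpha(y_i-y_j)+O(\|\delta\|+1/N)\big]\,,\label{d2}\\
\sum_i\nabla_i^2U&=N\,D\cA[\nabla^2\delta]+\frac1N\sum_i\sum_{l=1}^3D^2\cA[\partial_lP_i,\partial_lP_i]\,,\label{d3}
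\end{align}
where $(\nabla^2\delta)_k=-k^2\delta_k$. The gradient $\nabla_j$ of the last sum in Eq.~(\ref{d3}), including its factor $1/N$, is $O(1/N)$. Also $\|\nabla^2\delta\|_5=O(\|\delta\|)$. Consequently
\be\label{d4}
\nabla_j\sum_i\nabla_i^2U=D^2\cA[\nabla P_j,\nabla^2\delta]+D\cA[\nabla\nabla^2P_j]+O(1/N)
=2\nabla\nabla^2\chi(y_j)+O(\theta)\,.
\ee
From Eqs.~(\ref{d1}) and (\ref{d2}),
\be\label{d5}
\nabla_j\sum_i|\nabla_iU|^2=-\frac2N\sum_i\nabla\nabla\alpha(y_i-y_j)\cdot\nabla\chi(y_i)+O(\theta)
=2\sum_\cK k^2\alpha_k^2\;ik\,\delta_ke^{ik\cdot y_j}+O(\theta)\,.
\ee
In the last step we replaced the average over $i$ by an integral. This costs $O(\|\delta\|^2)$, since the summand is a trigonometric polynomial of bounded degree with coefficients $O(\|\delta\|)$.

Now $a^2V_Q=-(\hbar^2/2m)\sum_i(\nabla_i^2U+|\nabla_iU|^2)$. Adding Eqs.~(\ref{d4}) and (\ref{d5}) and returning to physical coordinates, we find
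\be\label{force}
-\nabla_{x_j}V_Q=\frac m{a^3}\sum_{k\neq0}\beta_k\,\frac{ik}{k^2}\,\delta_k\,e^{ik\cdot y_j}+\frac{\hbar^2}{ma^3}\,O(\theta)\,,
\ee
where $\beta_k=4\eps_k^2(\alpha_k^2-\alpha_k)$. Explicitly,
\be\label{beta}
\beta_k=\eps_k^2\Big(\frac1{S_k^2}-1\Big),\qquad
S_k\equiv\frac1{1-2\alpha_k}=\frac{1-2g(k)^2\cos2\eps_k\tau+g(k)^4}{1-g(k)^4}\,.
\ee

The inverse-square law is contained in the behavior of $\beta_k$ at small $k$. Regard $k$ as a continuous variable. By Eq.~(\ref{profile}), the function $(1-g_k^2)/k^2$ is smooth and nowhere zero, and it equals $2s^2+i\hbar\tau/m$ at the origin. Hence $\eps_k/S_k={\rm Re}\,[\eps_k(1+g_k^2)/(1-g_k^2)]$ is smooth. It follows that $\beta_k$ is a smooth radial function of compact support, with
\be
\beta_0=\frac{\kappa}{(1+\kappa\tau^2)^2}>0\,,\qquad \kappa\equiv\frac{\hbar^2}{4m^2s^4}\,.
\ee
Let $W(y,\tau)$ be the function on $\mathbb R^3$ whose Fourier transform is $\beta_k/\beta_0$.\footnote{For Gaussian packets at $\tau=0$, one has $S_k=\tanh s^2k^2$ and $\beta_k/\beta_0=(s^2k^2/\sinh s^2k^2)^2$ below the cutoff.} It is real and radial, has integral one, and decays faster than any power of $|y|$. Smear each particle with $W$, and define the resulting density and its periodic Newtonian potential by
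\be\label{poisson}
\rho_W(x)=\frac m{a^3}\sum_i\sum_{n\in L\mathbb Z^3}W\Big(\frac xa-y_i-n,\tau\Big),\qquad
\nabla_x^2\Phi=4\pi G\,(\rho_W-\bar\rho)\,.
\ee
Then $-\nabla_x\Phi=4\pi G\rho_0a^{-2}\sum_{k\ne0}(\beta_k/\beta_0)(ik/k^2)\,\delta_ke^{ik\cdot y}$. This matches Eq.~(\ref{force}) when $4\pi G\rho_0a=\beta_0$, and we have arrived at our main result.

\begin{theorem}\label{t1}
There are $\delta_*,C,N_0>0$, depending only on $g$ and $L$, with the following property. For $N\ge N_0$, at every time and every configuration with $\|\delta\|\le\delta_*$, the state (\ref{state}) is nonzero, and for every particle $j$
\be\label{main}
\big|\nabla_{x_j}V_Q-m\nabla\Phi(x_j)\big|\le\frac{C\hbar^2}{ma^3}\Big(\|\delta\|^2+\frac1N\Big).
\ee
Here $\Phi$ solves the Poisson equation (\ref{poisson}) with
\be\label{G}
G(t)=\frac{\hbar^2}{16\pi m^2s^4\rho_0}\;\frac1{a\,(1+\kappa\tau^2)^2}\,.
\ee
\end{theorem}

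By the shell theorem, the field of one smeared particle at distance $\varrho$ is $Gm/\varrho^2$, up to corrections that decay faster than any power of $\varrho$. The periodic images and the subtraction of $\bar\rho$ are the usual ones of cosmological $N$-body dynamics. For example, put a small fraction $\epsilon$ of the particles at one point and spread the rest uniformly. As $N\to\infty$, every particle feels the softened Newtonian field of the mass $\epsilon Nm$, which is of order $\epsilon$, with an error of order $\epsilon^2$.

The sign of $G$ and the power law are the same for every packet shape, and $G$ depends on the shape only through $s$. The reason is that $g(0)=1$ forces $w_k\propto1/k^2$ at small $k$. Symmetrization thus generates a $1/r$ pair correlation, of the kind that Coulomb forces produce in a plasma \cite{bp}.

Das and Sur use the Gaussian $e^{-|x|^2/\sigma^2}$, with $\sigma^2=2\sqrt2\,\hbar/mH_0$ and $H_0^2\simeq\Lambda$. Taking that width with $H_0^2=\Lambda$ gives $s^2=\sigma^2/4$ and $\kappa=\Lambda/2$, so that
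\be
G=\frac{\Lambda}{8\pi\rho_0}\,\big[1+O(Ht)\big]\,.
\ee
Their coupling is therefore recovered on the short time scales that they consider, and it now multiplies a true inverse-square force.

Having found the force, we turn to the motion. From here on, constants may also depend on $\hbar/m$ and $H$. The imaginary part of Eq.~(\ref{key}) gives, just as in Eq.~(\ref{d1}),
\be\label{vel}
y_j'=\frac\hbar m\sum_\cK({\rm Im}\,w_k)\,ik\,\delta_ke^{ik\cdot y_j}+O(\theta)\,.
\ee
Since $|\delta_k'|\le|k|\max_j|y_j'|$, we have $\|\delta'\|\le C(\|\delta\|+1/N)$ as long as $\|\delta\|\le\delta_*$. The cosmological constant confines the whole future to $0\le\tau<1/2H$. By Gronwall's inequality, a trajectory that starts with sufficiently small $\|\delta\|$ therefore exists for all $t\ge0$, meets no node, and obeys
\be\label{gronwall}
\|\delta(\tau)\|\le C\big(\|\delta(0)\|+1/N\big)\,.
\ee
Inserting Eq.~(\ref{vel}) into $\delta_k'$ gives $\delta_k'=2\eps_k({\rm Im}\,w_k)\,\delta_k+O(\theta)$ for $k\in\cK$. The identity $w_k'=2i\eps_k(w_k^2-w_k)$ shows that $2\eps_k\,{\rm Im}\,w_k=S_k'/2S_k$. Hence
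\be\label{growth}
\delta_k(\tau)=\sqrt{S_k(\tau)/S_k(0)}\;\delta_k(0)+O\big(\|\delta(0)\|^2+1/N\big)\,.
\ee
By Eq.~(\ref{beta}), the leading term solves $\delta_k''=\beta_k\delta_k$. In cosmic time this is the equation of gravitational instability,
\be\label{jeans}
\ddot\delta_k+2H\dot\delta_k=4\pi G\bar\rho\,(\beta_k/\beta_0)\,\delta_k\,.
\ee

It remains to see that such trajectories are typical under the Born rule. Let $n_+$ count the bosons with $k\ne0$. Multiplying each $g_k$, $k\in\cK$, by $\sqrt\mu$ turns $\psi$ into $\mu^{n_+/2}\psi$. Its squared norm is $N!\,Z(\mu)$, where $Z$ is the permanent of the Gram matrix of the packets. Wick's theorem, the inequality of means and Eq.~(\ref{lattice}) give
\be
Z(\mu)=\bE\prod_j\Big|\zeta_0+\sqrt\mu\sum_\cK g(k)\zeta_ke^{ik\cdot q_j}\Big|^2
\le\bE\Big(|\zeta_0|^2+\mu\sum_\cK g(k)^2|\zeta_k|^2\Big)^N
\le\frac{N!}{\prod_\cK(1-\mu g(k)^2)}
\ee
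for $\mu g_*^2<1$. This is a case of the permanent bound of Han and Niles-Weed \cite{hn}. Since $Z(1)\ge Z(0)=N!$, the expectation $\langle\mu^{n_+}\rangle=Z(\mu)/Z(1)$ is bounded for some $\mu>1$. All moments of $n_+$ are thus bounded uniformly in $N$, and the state is indeed a condensate.

In terms of annihilation operators $b_k$,
\be\label{fock}
\sqrt N\,\delta_k=c_k+c_{-k}^\dagger+\frac{B_k}{\sqrt N}\,,\qquad
c_k=\frac{b_0^\dagger b_k}{\sqrt N}\,,\qquad B_k=\sum_{p\ne0,k}b_{p-k}^\dagger b_p\,.
\ee
The operator $B_k$ preserves $n_+$ and satisfies $\|B_k\phi\|\le\|n_+\phi\|$ for any state $\phi$. Each of the three terms in Eq.~(\ref{fock}), applied to $\phi$, therefore has norm at most $\|(n_++1)^{1/2}\phi\|$. It follows that $\langle|\delta_k|^2\rangle\le C/N$ for all $k$, and so $\langle\|\delta\|^2\rangle\le C/N$.

We can also find the distribution of $\delta$. For independent uniform points, $\sqrt N\delta$ obeys the central limit theorem in the norm $\|\cdot\|$. Its components in $\cK$ have limiting density proportional to $\exp(-\frac12\sum_\cK|\nu_k|^2)$, where $\nu_{-k}=\bar\nu_k$. On any set where $\sqrt N\|\delta\|$ is bounded, Eq.~(\ref{key}) shows that $|\psi|^2$ reweights this law by $\exp(\sum_\cK\alpha_k|\nu_k|^2+o(1))$. Such sets carry almost all of the Born probability, by the bound just proved. The limiting Born density is therefore proportional to $\exp(-\sum_\cK|\nu_k|^2/2S_k)$. Combining these facts with Markov's inequality and Eqs.~(\ref{bohm}), (\ref{main}) and (\ref{gronwall}), we obtain the following.

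\begin{theorem}\label{t2}
Let the initial configuration be Born distributed in the state (\ref{state}), and fix $M\ge1$. For large $N$, with probability at least $1-C/M^2$, the trajectory exists for all $t\ge0$ and satisfies Eq.~(\ref{growth}) and
\be
\ddot x_j=\frac\Lambda3\,x_j-\nabla\Phi(x_j)+O\Big(\frac{M^2}{Na^3}\Big)
\ee
for all $j$ and all $t\ge0$. At each time, $\sqrt N\delta_k$ with $k\in\cK$ converges in law to a centered complex Gaussian of variance $S_k(\tau)$.
\end{theorem}

The last statement shows that the Newtonian term is typically of order $N^{-1/2}$, so it dominates the error.

One may hope that a better choice of state would make $G$ constant. We now show that no condensate with bounded depletion does so, even for one wavelength and a short time.

\begin{theorem}\label{t3}
Let $\psi_N$ be any normalized symmetric solutions of the free equation on the torus, with $\langle n_+^2\rangle$ bounded in $N$. Consider random trajectories that are Born distributed at each time. Fix $k\ne0$, an open interval $J$ of $\tau$, and a real $C^1$ function $\beta$ on $J$. Suppose there are random solutions $u_N$ of $u''=\beta u$ such that $\sqrt N\delta_k(\tau)-u_N(\tau)\to0$ in probability for each $\tau\in J$. Then, along a subsequence, $N\langle|\delta_k|^2\rangle$ converges to a function $S(\tau)\not\equiv0$, and
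\be\label{law}
(\beta+\eps_k^2)\,S^2=\text{constant on }J\,.
\ee
Moreover, $\beta=4\pi G\rho_0\,a$ is impossible with $G\rho_0$ a nonzero constant.
\end{theorem}

To see this, write $\nu_N(\tau)=\sqrt N\delta_k(\tau)$. Under free evolution $c_{\pm k}$ acquires the phase $e^{-i\eps_k\tau}$, while the last term of Eq.~(\ref{fock}) has norm $O(N^{-1/2})$ on $\psi_N$. Along a subsequence, therefore,
\be
\bE|\nu_N(\tau)|^2\to S(\tau)=A+B\cos(2\eps_k\tau+\vartheta)\,.
\ee
Here $A\ge1$, because $\|c_{-k}^\dagger\psi_N\|^2\ge1-\langle n_+\rangle/N$. In particular $S'''=-4\eps_k^2S'$.

Each term in Eq.~(\ref{fock}) changes $n_+$ by at most one. Applying the bound below that equation twice gives $\bE|\nu_N|^4\le C\langle(n_++1)^2\rangle$, which is bounded. Choose $\tau_1,\tau_2\in J$ so close that every solution of $u''=\beta u$ has the form $u=u(\tau_1)h_1+u(\tau_2)h_2$, with fixed real solutions $h_1,h_2$. Then
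\be
\nu_N(\tau)-h_1(\tau)\,\nu_N(\tau_1)-h_2(\tau)\,\nu_N(\tau_2)\to0
\ee
in probability, and hence in mean square by the bound on fourth moments. After passing to a further subsequence, $S$ is thus a quadratic form in $h_1,h_2$ with constant coefficients. Every product of two solutions obeys $S'''=4\beta S'+2\beta'S$. Comparing the two expressions for $S'''$ gives $[(\beta+\eps_k^2)S^2]'=0$, which is Eq.~(\ref{law}).

Finally, suppose $\beta=\gamma a=\gamma(1-2H\tau)^{-1/2}$ with $\gamma\ne0$, and call the constant in Eq.~(\ref{law}) $K$. Then $\gamma^2S^4=(1-2H\tau)(K-\eps_k^2S^2)^2$ on $J$. Both sides are entire, so the identity holds for all real $\tau$. For $\tau>1/2H$ it forces $S=0$. Hence $S\equiv0$, which contradicts $A\ge1$ and completes the proof. Our own state satisfies the hypotheses by Eq.~(\ref{growth}), with $K=\eps_k^2$.

Together these results establish a precise form of the proposal in \cite{ds1} and mark its limits. The quantum potential of free bosons can reproduce Poisson's equation, the inverse-square law and the growth of density perturbations. Only $\rho-\bar\rho$ gravitates, however, so the deceleration of the homogeneous background is not generated. The width $s$ is an input, and $\Lambda$ fixes $G$ only when $s$ is tied to it. The force acts on the Bohmian trajectories of the bosons themselves, and all measurement statistics remain those of a free gas. That is the origin of Theorem \ref{t3}, and a constant $G$ for typical fluctuations would require interactions or a state with unbounded depletion. Our constants also depend on $L/s$. It remains open whether the estimates can be made uniform in the volume, and whether the nonlinear terms of Eq.~(\ref{key}) lead to Monge--Amp\`ere gravitation as $s\to0$.

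\end{document}
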